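# Emergence of genetic sectors in populations expanding in a continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ∞-parent spatial Λ-Fleming-Viot process (SLFV) was introduced to study genetic diversity in expanding populations. In simulations, its neutral types segregate into sectors, as in microbial colonies. We prove that they do so in the plane. From any bounded colony, almost surely, almost every direction lies in an open cone which, outside a diffusive core, is eventually occupied by the descendants of a single founder. We also show that the width exponent of sectors equals $(1+\chi)/2$, where $\chi$ is the fluctuation exponent of the front, and that it is at least $3/5$. In higher dimensions, segregation and the scaling relation hold as soon as $\chi>0$.

***Running headline:*** Genetic sectors in the ∞-parent SLFV

## 1 Introduction

When a well-mixed droplet of equally fit microbial strains grows on a Petri dish, the colony splits into radial sectors, each containing a single strain [10, 11]. The sector boundaries wander faster than random walks. This is attributed to the roughness of the front, which is expected to follow Kardar-Parisi-Zhang (KPZ) scaling.

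Two families of rigorous results come close to this phenomenon. In competing growth models from percolation theory, a location keeps forever the type which reached it first; see [6, 8, 9] for coexistence and competition interfaces. In population genetics models, individuals keep replacing each other behind the front, so lineages cross and types can be interleaved. Durrett and Fan [7] studied this situation in dimension one. On $\mathbb Z^d$, Kordzakhia and Lalley [15] proved that two types can survive together, under an unproved curvature assumption, and conjectured that the rescaled territories stabilize. Neither survival nor stabilization would by itself imply that the types separate.

Louvet [18] introduced the ∞-parent SLFV as a model of the second kind in a continuum. Linear growth was proved by Louvet and Véber [20], and a shape theorem by Louvet and Roberts [19]. The emergence of sectors is observed numerically, and left open, in [19] and [14].

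This article has two goals:

1. Prove that sectors emerge, for every bounded colony and every assignment of neutral types (Theorem 2.2).
2. Relate their width to the fluctuations of the front, and show that it is superdiffusive in the plane (Theorem 2.3).

The proof rests on spikes of the front. We show that, along a sequence of scales and with probability bounded below, the front makes a spike much higher than its typical fluctuations. Every lineage heading in the direction of the spike must then be unusually fast at some stage. By the BK inequality, two unusually fast lineages are unlikely to use disjoint sets of reproduction events. Lineages which share an event have the same ancestors, so the spike takes over a cone. A zero-one law then makes this almost sure.

Several tools come from first-passage percolation. Working at record scales, and obtaining fast passages at these scales by coarse-graining, is an idea of Basu, Sidoravicius and Sly [3]. Our chaining argument is close to one of Armstrong and Bou-Rabee [2]. The straightness estimates adapt those of Howard and Newman [13]. The planar lower bound follows [5, 21, 22], and the value $3/5$ appears for geodesics in [17]. These works concern other models, so we prove the estimates we need.

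Section 2 contains the definitions and results. Section 3 studies the front and constructs the spikes. Section 4 controls ancestral lineages, and Section 5 proves the main results. Three technical lemmas, which do not depend on the other sections, are proved in Section 6.

## 2 Definitions and main results

### 2.1 The ∞-parent SLFV and its genealogy

**Notation.** Let $d\ge2$. We write $B(x,r)$ for the open ball, $\hat x=x/|x|$, $x=(x_1,x^\perp)$, and $\sigma$ for the uniform probability on $\mathbb S^{d-1}$. Let $\mu$ be a nonzero finite measure on $(0,\infty)$ with bounded support. We choose the unit of length so that $\mu$ is carried by $(0,1]$. Constants $c,C$ may change from line to line, and never depend on the initial condition.

Let $\Pi$ be a Poisson point process of *events* $(t,x,r)$ on $\mathbb R\times\mathbb R^d\times(0,1]$, with intensity $dt\,dx\,\mu(dr)$. Each event carries an independent sequence of *potential parents*, i.i.d. and uniform in its ball $B(x,r)$. Let $\mathcal F_t$ be generated by the events up to time $t$.

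**Definition 2.1** (∞-parent SLFV [18]). Let $S_0$ be a bounded open set containing the origin. An event $(t,x,r)$ with $t>0$ is *successful* if its ball meets $S_{t-}$. In this case $S_t=S_{t-}\cup B(x,r)$, and the whole ball is filled with offspring of the first potential parent lying in $S_{t-}$.

For $x\in S_t$, the *lineage* of $(x,t)$ is the right-continuous step function $\gamma:[0,t]\to\mathbb R^d$ with $\gamma(t)=x$ which, read backwards, jumps to the parent whenever it lies in the ball of an event. We call $a_s(x,t)=\gamma(s)$ the *ancestor at time $s$*, and $a_0(x,t)$ the *founder*.

Each individual carries the neutral type of its founder.

**Paths.** A *path* on $[s,t]$ is a right-continuous step function whose jumps occur at times of events, between two points of the corresponding ball. We write $(x,s)\to(y,t)$ if some path goes from $x$ at time $s$ to $y$ at time $t$. Lineages are paths, and $S_t$ is the set reached at time $t$ by paths from $S_0\times\{0\}$. Set
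$$T(x)=\inf\{t\ge 0:(0,0)\to(x,t)\},\qquad T_r=T(re_1),\qquad \bar T(r)=\mathbb E T_r .$$
By Lemma 6.1, we can choose the unit of time so that $\bar T(r)/r\to1$, and then $\bar T(r)\ge r$. We define
$$q(r)=1+\mathbb E(T_r-r)_+,\qquad \chi=\limsup_{r\to\infty}\frac{\log q(r)}{\log r}.$$
Since $\mathbb E(r-T_r)_+\le\mathbb E(T_r-r)_+$, the number $\chi$ is also the growth exponent of $1+\mathbb E|T_r-r|$.

**Correlation inequalities.** We use two classical results.

* (FKG, [16, Theorem 20.4].) Increasing events of $\Pi$ are positively correlated.
* (BK, [4].) Let $E,E'$ be events of the form "$\Pi$ contains a finite configuration from a given family". Let $E\circ E'$ be the event that they have disjoint such witnesses. Then $\mathbb P(E\circ E')\le\mathbb P(E)\mathbb P(E')$.

The second result extends from bounded windows by monotone convergence, and to several events by induction.

### 2.2 Main results

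In the next three statements, we assume that **either $d=2$, or $d\ge3$ and $\chi>0$.**

**Theorem 2.2** (Emergence of sectors). *Almost surely, for every $s\ge0$, there are an open set $O_s\subset\mathbb S^{d-1}$ with $\sigma(O_s)=1$ and a locally constant map $\Phi_s:O_s\to S_s$, taking finitely many values, with the following property. For every compact $K\subset O_s$, every $\varepsilon>0$ and all large $t$,*
$$a_s(x,t)=\Phi_s(\hat x)\quad\text{for all }x\in S_t\text{ with }\hat x\in K\text{ and }|x|\ge t^{1/2+\varepsilon}.$$
*In particular, the fraction of $S_t$ descending from $z\in S_s$ converges to $\sigma(\Phi_s^{-1}(z))$.*

When the open set $\Phi_s^{-1}(z)$ is nonempty, we call it the *sector* of $z$. Let $\vartheta$ have law $\sigma$ and be independent of $\Pi$. The width of a typical sector, measured at radius $s$, and the corresponding exponent are
$$W_s=s\,\sigma\big(\Phi_s=\Phi_s(\vartheta)\big)^{1/(d-1)},\qquad \zeta=\inf\{b: s^{-b}W_s\to0\text{ in probability as }s\to\infty\}.$$

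**Theorem 2.3** (Width of sectors). *We have $\zeta=(1+\chi)/2$. If $d=2$, then $1/5\le\chi\le1/2$, and hence $3/5\le\zeta\le3/4$.*

Diffusive boundaries would give $\zeta=1/2$, while the KPZ prediction $\chi=1/3$ gives $\zeta=2/3$. The last result shows that the pattern of founders is not trivial.

**Proposition 2.4.** *(i) If $S_0=B(0,R)$ and $\varepsilon>0$, then with probability tending to $1$ as $R\to\infty$, at least $R^{(d-1)/4-\varepsilon}$ founders have a sector.*

*(ii) Let $S_0$ be arbitrary, and let $E_1,\dots,E_k\subset S_0$ be disjoint sets of positive measure. With positive probability, each $E_i$ contains a founder which has a sector.*

*Remark 2.5.* In the plane, finitely many single-founder arcs cover all but an arbitrarily small part of the circle. We do not prove that the total number of arcs is finite, as simulations suggest, nor that every surviving founder has a sector. We do not prove that $\chi>0$ when $d\ge3$.

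*Remark 2.6.* Theorem 1.3 of [19] states that certain geodesics have diffusive transverse fluctuations. The transverse scale found here is strictly larger, in line with the KPZ behaviour simulated in [14]. Our proofs do not use that statement.

## 3 Fluctuations of the front

This section only concerns paths. Its goal is Proposition 3.7, which provides the spikes.

### 3.1 First estimates

Given $1\le h\le n$, the *scaled coordinates* of $(x,t)$ are
$$\tau=t/n,\qquad \xi=(x_1-t)/h,\qquad \eta=x^\perp/\sqrt{nh}.$$
They are linear, so translations in these coordinates preserve the law of $\Pi$. If $h\ge2$, a jump changes $\xi$ and $\eta$ by less than $1$. For $A\ge1$, let $\mathcal B_A=\mathcal B_A(n,h)=\{|\tau|,|\xi|,|\eta|\le A\}$.

**Definition 3.1.**

* $\mathrm{Slow}_A(n,h)$ is the event that $T(x)>|x|+h/A$ for some $x$ with $n/A\le|x|\le An$ and $|\hat x-e_1|\le A\sqrt{h/n}$.
* A path from $(x,s)\in\mathcal B_A$ to $(y,t)\in\mathcal B_A$ is *$A$-fast* if $(y-x)\cdot v\ge t-s+h/A$ for some unit vector $v$ with $|v-e_1|\le A\sqrt{h/n}$. The event that such a path exists is $\mathrm{Fast}_A(n,h)$.
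* $\mathrm{Cross}_A(n,h)$ is the event that the graph of some path on $[0,n]$ stays in $\mathcal B_A$.

For $z\in\mathbb R^d$ with $z^\perp\ne0$, the unit vector $v=\big(\sqrt{1-h/n},\sqrt{h/n}\,z^\perp/|z^\perp|\big)$ satisfies
$$|v-e_1|\le2\sqrt{h/n},\qquad z\cdot v\ge z_1-|z_1|h/n+|z^\perp|\sqrt{h/n}.\tag{3.1}$$

We start with a finite-size criterion in the spirit of [12].

**Lemma 3.2.** *There are $A_0\ge1$ and $c_0>0$ such that, whenever $2\le h\le n/A_0$,*
$$\mathbb P(\mathrm{Fast}_{A_0}(n,h))+\mathbb P(\mathrm{Cross}_{A_0}(n,h))\ge2c_0 .$$

*Proof.* Call *cells* the cubes $k+[0,1)^{d+1}$ of the scaled coordinates, where $k=(k_\tau,k_\xi,k_\eta)\in\mathbb Z^{d+1}$. Let $L\ge5d$ be an integer, $A_0=3L+1$, and
$$D=\{\tau<2,\ -L<\xi<2,\ |\eta|<3L\}.$$
A *step* is a path started in some cell $k'$ and stopped when it first leaves $k'+D$. It has increment $k$ if it ends in the cell $k'+k$. Let $p(k)$ be the probability that there is a step with increment $k$ from the cell $0$. Such a step stays in $\mathcal B_{A_0}$. At most $CL^d$ increments are possible, and all have $k_\xi\le2$.

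Consider a step from the cell $0$ with $k_\xi>-L$, displacement $z$ and duration $u$. It ends in one of three ways.

* If $\xi\ge2$, it is $A_0$-fast, with $v=e_1$.
* If $|\eta|\ge3L$, then $|z^\perp|\ge2L\sqrt{nh}$, $z_1\ge u-(L+1)h$ and $|z_1|\le3n$. By (3.1), it is again $A_0$-fast.
* If $\tau=2$, its restriction to $[n,2n]$ realizes a fixed translate of $\mathrm{Cross}_{A_0}$.

Therefore
$$Z:=\sum_kp(k)e^{k_\xi}\le CL^d\Big(e^{-L}+\mathbb P(\mathrm{Fast}_{A_0})+\mathbb P(\mathrm{Cross}_{A_0})\Big).$$
We fix $L$ with $CL^de^{-L}\le1/4$. It remains to show that $Z>1/2$.

Suppose not, and let $\varepsilon=h/(4n)$. Cut a path from $(0,0)$ to $(re_1,(1+\varepsilon)r)$ into $N$ successive steps and an incomplete one. Then $N\ge r/(2n)-1$, and the $N$ increments satisfy $\sum k_\xi\ge-\varepsilon r/h-2$. The steps use disjoint sets of events, so BK gives
$$\mathbb P(T_r\le(1+\varepsilon)r)\le e^{\varepsilon r/h+2}\sum_{N\ge r/(2n)-1}Z^N\xrightarrow[r\to\infty]{}0 .$$
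This contradicts $\bar T(r)/r\to1$. ∎

**Proposition 3.3.** *We have $\chi\le1/2$. Moreover, let $\varepsilon>0$. Almost surely, for all large integers $N$, all $x,y\in B(0,N)$ and all $-N\le s\le t\le N$,*
$$t-s\ge|y-x|+N^{1/2+\varepsilon}\ \Longrightarrow\ (x,s)\to(y,t)\ \Longrightarrow\ t-s\ge|y-x|-N^{1/2+\varepsilon}.\tag{3.2}$$

*Proof.* We may assume $\varepsilon<1/4$. Take a lattice which comes within distance $\rho$ of every point, with $\rho$ as in Lemma 6.1. By Lemmas 6.1 and 6.2 and Borel-Cantelli, the following holds for large $N$, for the lattice points in $B(0,2N)$.

* The ball of radius $2\rho$ around each of them is covered by an event in every subinterval of $[-2N,2N]$ of length $\log^2N$.
* The passage times between them, started at integer times in $[-2N,2N]$, are within $\frac12N^{1/2+\varepsilon}$ of their means.

Connecting $x$ and $y$ to nearby lattice points gives (3.2) with $\bar T(|y-x|)$ in place of $|y-x|$.

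Apply this with $N=\lceil4A_0n\rceil$, and let $h=n^{1/2+2\varepsilon}$. Since $\bar T(r)\ge r$, we get $\mathbb P(\mathrm{Fast}_{A_0}(n,h))\to0$. By Lemma 3.2, $\mathrm{Cross}_{A_0}(n,h)$ has probability at least $c_0$ for large $n$. Hence there are $x,y$ with
$$n-2A_0h\le|y-x|\le\bar T(|y-x|)\le n+h .$$
By Lemma 6.1(iii), $\bar T(n)\le n+Ch$. As $\varepsilon$ is arbitrary, (3.2) follows, and Lemma 6.2 gives $\chi\le1/2$. ∎

In particular, almost surely, for all large $u$,
$$B(0,u-Cu^{1/2+\varepsilon})\subset S_{u-}\subset S_u\subset B(0,u+Cu^{1/2+\varepsilon}).\tag{3.3}$$

### 3.2 The fluctuation scale

We need estimates which lose only constant factors. Fix $\alpha\in(0,1/2)$, on which constants may now depend, and set
$$\psi(u)=\max(u^\alpha,u^{2/3}),\qquad Q(n)=\sup_{r\ge1}\frac{q(r)}{\psi(r/n)} .$$
The function $\psi$ is submultiplicative, and $\psi(u)\ge u^b$ for $b\in[\alpha,2/3]$. Hence, for $n\ge1$, $u>0$ and $\max(\alpha,\chi)<b\le2/3$,
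$$Q(un)\le\psi(u)Q(n),\qquad \max(q(n),n^\alpha)\le Q(n)\le C_bn^b.\tag{3.4}$$

**Lemma 3.4.** *For $1\le h\le n$, we have $\mathbb P(\mathrm{Slow}_A(n,h))\le C_AQ(n)/h$.*

*Proof.* Fix $p>d/\alpha$. For $m\ge2$, let $D_m=\{m\le x_1\le3m,\ |x^\perp|\le\sqrt{mQ(m)}\}$. We claim that
$$\Big\|\sup_{x\in D_m}(T(x)-x_1)_+\Big\|_p\le CQ(m).\tag{3.5}$$

Let $m_j=2^{-j}m$ and $w_j=\sqrt{m_jQ(m_j)}$ for $0\le j\le J$, where $m_J\in[1,2)$. For $x\in D_m$, let $\pi_0=0$. For $j\ge1$, let $\pi_j$ be a point of $\frac{m_j}4\mathbb Z\times w_j\mathbb Z^{d-1}$ nearest to $x-m_je_1$. As $w_j\le w_{j-1}\le2w_j$, the pair $(\pi_{j-1},\pi_j)$ takes at most $C2^{jd}$ values.

The increment $z=\pi_j-\pi_{j-1}$ satisfies $m_j/2\le z_1\le6m_j$ and $|z^\perp|\le Cw_j$. Thus $|z|\le z_1+CQ(m_j)$ and $q(|z|)\le CQ(m_j)$. By the strong Markov property, $T(\pi_j)-T(\pi_{j-1})$ is bounded above by a copy of $T_{|z|}$. Lemma 6.3 gives, for each pair,
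$$\|(T(\pi_j)-T(\pi_{j-1})-z_1)_+\|_p\le CQ(m_j).$$
Finally $|x-\pi_J|\le C$, and by Lemma 6.1 the time needed to cover $B(\pi_J,C)$ from its centre is bounded in $L^p$. The left side of (3.5) is therefore at most $C\sum_j2^{jd/p}Q(m_j)$, which is at most $CQ(m)$ by (3.4).

The lemma is trivial if $h<Q(n)$ or $n<3A$. Otherwise, the region in the definition of $\mathrm{Slow}_A$ is covered by $C_A(h/Q(n))^{(d-1)/2}$ rotated sets $D_m$, with $m$ comparable to $n$. We conclude by (3.5) and Markov's inequality. ∎

**Lemma 3.5.** *There is $C_0\ge1$ with the following property. Let $m\ge1$, $C_0Q(m)\le g\le m$ and $\mathcal C=\mathcal B_1(m,g)$. For all $(z,u)$ and $(z',u')$, the probability that some path goes from $(z,u)+\mathcal C$ to $(z',u')+\mathcal C$ is at most*
$$4\,\mathbb P\big(T(z'-z+6me_1)\le u'-u+6m+4g\big).$$

*Proof.* Choose $C_0$ so that $\mathbb P(\mathrm{Slow}_6(m,g))\le1/2$. For $(x,t)\in\mathcal C$, the point $x'=x+3me_1$ satisfies $m\le x'_1\le5m$ and $|x'|\le x_1'+g/2$. Outside $\mathrm{Slow}_6(m,g)$, we thus have $T(x')<t+3m+2g$.

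So, with probability at least $1/2$, the point $(z-3me_1,u-3m-2g)$ is connected to all of $(z,u)+\mathcal C$. By the symmetry $(x,t)\mapsto(-x,-t)$, with probability at least $1/2$, all of $(z',u')+\mathcal C$ is connected to $(z'+3me_1,u'+3m+2g)$. These two events and the one in the statement are increasing, and FKG concludes. ∎

**Lemma 3.6.** *If $\max(1,Q(n)/A)\le h\le n/C_A$, there is $r\in[n/C_A,C_An]$ such that*
$$\mathbb P(\mathrm{Fast}_A(n,h))\le C_A\,\mathbb P\big(T_r\le r-h/(2A)\big)\le C_A'\,Q(n)/h .$$

*Proof.* Let $g=h/(18A)$ and $m=\varepsilon n$, with $\varepsilon$ small depending on $A$. Since $Q(m)\le\varepsilon^\alpha Ah$, Lemma 3.5 applies. For $v$ as in Definition 3.1 and $(x,t)\in\mathcal C$,
$$|x\cdot v-t|\le g+\varepsilon A^2h+A\sqrt\varepsilon\,h\le2g,\qquad 6m(1-v_1)\le g .$$
Cover $\mathcal B_A(n,h)$ by $C_A$ translates of $\mathcal C$. Suppose that the translates centred at $(z,u)$ and $(z',u')$ can contain the two ends of an $A$-fast path. Then
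$$r:=|z'-z+6me_1|\ge u'-u+6m+h/A-5g=(u'-u+6m+4g)+h/(2A),$$
and $4m\le r\le C_An$. Lemma 3.5 and a union bound give the first inequality. The second follows from $\mathbb E(r-T_r)_+\le q(r)\le C_AQ(n)$. ∎

### 3.3 Existence of large spikes

**Proposition 3.7.** *Assume $\alpha<\chi$. For every $K$, there are $c_K>0$ and a sequence of pairs $(n,g)$ such that*
$$n\to\infty,\qquad g/n\to0,\qquad g\ge KQ(n),\qquad \mathbb P(T_{n+g}\le n)\ge c_K .$$

*Proof.* **Step 1: record scales.** As $q(r)/r^\alpha$ is unbounded, $Q(n')/n'^\alpha\to\infty$. Given $n'$, choose $n\ge1$ with $q(n)\ge\frac12\psi(n/n')Q(n')$. Then $Q(n)\le2q(n)$ by (3.4). Moreover $q(n)/n^\alpha\ge Q(n')/(2n'^\alpha)$, so $n\to\infty$ with $n'$. We fix such a large $n$.

**Step 2: a small lead.** Let $\delta=c_0/320$, choose $\varepsilon<1/7$ with $C_0\varepsilon^\alpha\le\delta$, and set
$$g=\delta Q(n),\qquad m=\varepsilon n,\qquad h=\varepsilon g/A_0^2 .$$
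We claim that there are $r\in[n/C,Cn]$ and $g_1\in[Q(n)/C,CQ(n)]$ with
$$\mathbb P(T_r\le r-g_1)\ge c.\tag{3.6}$$
If $\mathbb P(\mathrm{Fast}_{A_0}(n,h))\ge c_0$, this follows from Lemma 3.6 with $A=A_0^2/(\varepsilon\delta)$.

Otherwise $\mathbb P(\mathrm{Cross}_{A_0}(n,h))\ge c_0$ by Lemma 3.2. A crossing path goes from $\mathcal C=\mathcal B_1(m,g)$ to $(ue_1,u)+\mathcal C$, where $u=n-6m$. By Lemma 3.5,
$$\mathbb P(T_n\le n+4g)\ge c_0/4 .$$
If $\mathbb P(|T_n-n|<5g)\ge c_0/8$, Lemma 6.3 would give $q(n)\le1+80g/c_0=1+Q(n)/4$. This contradicts $Q(n)\le2q(n)$ for large $n$. Hence $\mathbb P(T_n\le n-5g)\ge c_0/8$, which proves (3.6).

**Step 3: a large lead.** Concatenating $M$ independent copies of (3.6) gives $\mathbb P(T_{Mr}\le M(r-g_1))\ge c^M$. By (3.4), $Q(M(r-g_1))\le CM^{2/3}Q(n)$. The pairs $(M(r-g_1),Mg_1)$ therefore have the required properties, for a fixed $M$ large enough in terms of $K$. ∎

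### 3.4 Roughness of the front in the plane

**Proposition 3.8.** *If $d=2$, then $\chi\ge1/5$.*

*Proof.* Suppose $\chi<b<1/5$. Take $\alpha<b$ and $h=n^b$. By (3.4) and Lemma 3.6, $\mathbb P(\mathrm{Fast}_A(n,h))\to0$ for every $A$. Let
$$\Lambda=[-A_0h,n+A_0h]\times[-A_0\sqrt{nh},A_0\sqrt{nh}].$$
Let $\mathcal K_t$ be the set reached at time $t$ by $\Lambda$-valued paths started at time $0$ in $\{x_1\le A_0h\}$. Let $T^\Lambda$ be the first time at which $\mathcal K_t$ meets $\{x_1\ge n-A_0h\}$. By Lemma 3.2, $\mathbb P(T^\Lambda\le n)\ge c_0$ for large $n$.

Let $N$ be the number of jumps of the Markov process $(\mathcal K_t)$ up to $T^\Lambda$. Split $\Lambda$ into $Cn\sqrt{nh}$ rectangles of diameter less than $\rho$. A jump can add points to a rectangle only while this rectangle is within distance $2$ of $\mathcal K_t$ without being contained in it. By Lemma 6.1(i), this period has bounded mean. Events meet a given rectangle at a bounded rate, so $\mathbb EN\le Cn\sqrt{nh}$.

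Given the jump chain, $T^\Lambda$ is a sum of $N$ independent exponential variables. Multiplying them all by $1-\varepsilon$, with $\varepsilon\le1/2$, costs a relative entropy of at most $C\varepsilon^2N$. By Pinsker's inequality, the laws of $T^\Lambda$ and $(1-\varepsilon)T^\Lambda$ are within $C\varepsilon\sqrt{\mathbb EN}$ in total variation.

For $\varepsilon=3A_0h/n$, this bound is $C(h^5/n)^{1/4}\to0$. Hence $\mathbb P(T^\Lambda\le n-3A_0h)\ge c_0/2$ for large $n$. This event implies $\mathrm{Fast}_{4A_0}(n,h)$, a contradiction. ∎

## 4 Ancestral lineages

The goal of this section is to follow lineages backwards, from the distant front down to a given scale.

### 4.1 Front events and asymptotic directions

A successful event at time $u$ is a *front event* if its first potential parent is not in $S_{u-}$. If a lineage $\gamma$ uses this event, we call $u$ a *front time* of $\gamma$. In that case some point within distance $2$ of $\gamma(u)$ is outside $S_{u-}$. The direction of a front event $(u,x,r)$ is $\hat x$, and its lineage is that of $(x,u)$.

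**Lemma 4.1.** *Let $\varepsilon>0$. Almost surely, for all large $N$, a lineage moves by at most $N^{1/2+\varepsilon}$ over any interval $(s,t]\subset[0,N]$ containing none of its front times.*

*Proof.* Starting from an event and going backwards, always jump to the first potential parent. This gives a compound Poisson process with bounded symmetric jumps. The probability that it moves by $\frac14N^{1/2+\varepsilon}$ within time $N$ decays faster than any power of $N$. By the Mecke formula and Borel-Cantelli, for large $N$ this happens for no event in $[0,N]\times B(0,2N)$. By (3.3), these include all successful events up to time $N$. Without front times, a lineage follows such a walk. ∎

**Lemma 4.2.** *Let $\varepsilon\in(0,1/4)$. Almost surely, there is $u_0$ such that for every lineage $\gamma$ and every front time $u\ge u_0$ of $\gamma$:*

*(i) $\big||\gamma(s)|-s\big|\le u^{1/2+\varepsilon}$ for $s\le u$;*

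*(ii) $\gamma$ has a front time in $[u/3,u/2]$;*

*(iii) $|\hat\gamma(s)-\hat\gamma(u)|\le s^{-1/4+\varepsilon}$ for $u_0\le s\le u$.*

*Proof.* By (3.2) and (3.3), with $w=Cu^{1/2+\varepsilon/2}$,
$$|\gamma(u)|\ge u-w,\qquad|\gamma(s)|\le s+w,\qquad|\gamma(u)-\gamma(s)|\le u-s+w.\tag{4.1}$$
This gives (i). In particular $\gamma$ moves by at least $u/7$ during $[u/3,u/2]$, and Lemma 4.1 gives (ii).

For nonzero $x,y$, the identity $|y-x|^2=(|y|-|x|)^2+|x||y||\hat x-\hat y|^2$ yields
$$|\hat x-\hat y|^2\le\frac{2}{|x|}\big(|x|+|y-x|-|y|\big).\tag{4.2}$$
By (4.1), we get $|\hat\gamma(s)-\hat\gamma(u)|\le Cu^{-1/4+\varepsilon/4}$ for $s\in[u/3,u]$. Summing this bound along the front times obtained by iterating (ii) gives (iii). ∎

Lemma 4.1 has the following consequence, for each $\varepsilon>0$.

$(\ast)$ For large $t$, the lineage of any $x\in S_t$ with $|x|\ge t^{1/2+\varepsilon}$ uses a front event centred within $t^{1/2+\varepsilon/2}+1$ of $x$.

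Together with (3.3), this shows that every nonempty open subset of the sphere contains the directions of infinitely many front events.

**Definition 4.3.** A direction $\theta$ belongs to $O_s$ if it has a neighbourhood $V$ such that all but finitely many front events with direction in $V$ have the same ancestor at time $s$. This ancestor is $\Phi_s(\theta)$.

The set $O_s$ is open, $\Phi_s$ is locally constant, and $O_t\subset O_s$ for $s\le t$.

### 4.2 Lineages with a prescribed direction

From now on $A=10^4$. We consider pairs $(n,h)$ such that $h/n$ is small enough and
$$h\ge\max(Q(n),2A),\qquad S_0\subset B(0,h/A).\tag{4.3}$$
For $j\ge0$, let $n_j=2^jn$ and $h_j=2^{3j/4}h$.

Given a direction $\theta$, rotate the coordinates so that $\theta=e_1$. Let $\mathrm{Slow}(\theta)=\bigcup_j\mathrm{Slow}_A(n_j,h_j)$. Call a path *$\theta$-fast* if it is $A$-fast for some $(n_j,h_j)$, and let $\mathrm{Fast}(\theta)$ be the event that such a path exists. Since $Q(n_j)/h_j\le2^{-j/12}Q(n)/h$, Lemmas 3.4 and 3.6 give
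$$\mathbb P(\mathrm{Slow}(\theta))+\mathbb P(\mathrm{Fast}(\theta))\le CQ(n)/h.\tag{4.4}$$

Let $\mathsf R_n=\{u_0\le n\}$, where $u_0$ is given by Lemma 4.2 with $\varepsilon=1/20$. Then $\mathbb P(\mathsf R_n)\to1$. A time $u$ is *aligned* for a lineage $\gamma$ if
$$|\hat\gamma(u)-\theta|\le\varphi(u):=\sqrt{h/n}\,(u/n)^{-1/8}\quad\text{and}\quad|\gamma(u)|\le u+h(u/n)^{3/4}.$$

**Lemma 4.4.** *On $\mathsf R_n\setminus\mathrm{Slow}(\theta)$, there are $t_0$ and a neighbourhood $V$ of $\theta$ with the following property. Let $\gamma$ be the lineage of a front event occurring after $t_0$ with direction in $V$. If no portion of $\gamma$ is $\theta$-fast, then $\gamma$ has an aligned front time in $(3n,9n]$, and the time $n$ is aligned for $\gamma$.*

*Proof.* Let $\theta=e_1$, let $t_0\ge9n$, and let $V$ be the cap of radius $t_0^{-1/5}$ around $e_1$. By Lemma 4.2, $\gamma$ has a front time $u\in(t_0/3,t_0]$, with $|\hat\gamma(u)-e_1|\le2u^{-1/5}$ and $|\gamma(u)|\le u+u^{11/20}$. This time is aligned if $t_0$ is large.

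By Lemma 4.2(ii) and induction, it suffices to prove the following: *if $u\in(3n_j,9n_j]$ is an aligned front time, then every $s\in[n_j,u/2]$ is aligned.* We use the scaled coordinates of $(n_j,h_j)$. Note that $\varphi(u)=\sqrt{h_j/n_j}\,(u/n_j)^{-1/8}$.

**The endpoints.** Some $x$ within distance $2$ of $\gamma(u)$ is outside $S_{u-}$, so $T(x)\ge u$. As $\mathrm{Slow}_A(n_j,h_j)$ fails and $u$ is aligned,
$$u-2h_j/A\le|\gamma(u)|\le u+6h_j.\tag{4.5}$$
Hence $|\xi|\le6$ and $|\eta|\le10$ at time $u$. At time $0$, both are at most $1/A$.

**Confinement.** Let $s\le u$ be such that $(\gamma(s),s)\in\mathcal B_A$. Neither the portion on $[0,s]$ nor the portion on $[s,u]$ is $A$-fast. Taking $v=e_1$ gives $-7\le\xi\le1$ at time $s$. Applying (3.1) to $z=\gamma(s)-\gamma(0)$, for which $|z_1|\le10n_j$, then gives $|\eta|\le20$.

So the graph of $\gamma$ on $[0,u]$ avoids $\mathcal B_A\setminus\mathcal B_{20}$. Its jumps are smaller than $1$, so it stays in $\mathcal B_{20}$.

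**The angle.** Let $s\in[n_j,u/2]$. By confinement, the directions of $\gamma(s)-\gamma(0)$ and $\gamma(u)-\gamma(s)$ are within $80\sqrt{h_j/n_j}$ of $e_1$. They are admissible choices of $v$, so
$$|\gamma(s)|\le s+2h_j/A,\qquad|\gamma(u)-\gamma(s)|\le u-s+h_j/A .$$
Since $|\gamma(s)|\ge n_j/2$, (4.2) and (4.5) give
$$|\hat\gamma(s)-\hat\gamma(u)|\le\sqrt{20h_j/(An_j)}\le(2^{1/8}-1)\varphi(u)\le\varphi(s)-\varphi(u).$$
Thus $s$ is aligned. ∎

## 5 Emergence and width of sectors

We now prove the results of Section 2. By Proposition 3.8, their assumption amounts to $\chi>0$. We fix $\alpha\in(0,\chi)$.

### 5.1 A spike takes over a cone

**Proposition 5.1.** *There are $c_*>0$ and a sequence $n\to\infty$, both independent of $S_0$, with the following property. For every $S_0$, for all large $n$ in the sequence, and for all directions with $|\theta-\theta'|\le\sqrt{Q(n)/n}$,*
$$\mathbb P\big(\theta,\theta'\in O_n\text{ and }\Phi_n(\theta)=\Phi_n(\theta')\big)\ge c_* .$$

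*Proof.* Choose coordinates so that $\theta'=e_1$. Take $(n,g)$ from Proposition 3.7, with $K\ge500$ to be fixed below, and let $h=g/500$. For large $n$, (4.3) holds and $h/n$ is small. Set
$$y=(2n+g-h)e_1,\qquad \mathsf J=\{y\in S_{2n}\}.$$
On the event $\{(n-h)e_1\in S_n\}$ we have $\mathbb P(\mathsf J\mid\mathcal F_n)\ge c_K$. This event can only fail on $\mathrm{Slow}_A(n,h)$.

Let $\mathrm{Fast}=\mathrm{Fast}(\theta)\cup\mathrm{Fast}(e_1)$. Let $\mathrm{Slow}$ be the union of $\mathrm{Slow}(\theta)$, $\mathrm{Slow}(e_1)$ and the translate of $\mathrm{Slow}_A(n,h)$ by $(y,2n)$.

**Step 1: the spike forces lineages to be fast.** We work on $(\mathsf J\cap\mathsf R_n)\setminus\mathrm{Slow}$. Suppose that a lineage $\gamma$ has a front time $u\in(3n,9n]$ which is aligned, for $\theta$ or for $e_1$. Take $x\notin S_{u-}$ within distance $2$ of $\gamma(u)$, and let $z=x-y$. Alignment and Lemma 4.2(i) give
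$$n/2\le z_1\le u-2n-g+8h,\qquad|z^\perp|\le20\sqrt{nh}.$$
Hence $|z|\le z_1+400h$. As the translate of $\mathrm{Slow}_A(n,h)$ fails, a path from $(y,2n)$ reaches $x$ by time
$$2n+|z|+h\le u-g+409h<u .$$
Since $y\in S_{2n}$, this contradicts $x\notin S_{u-}$.

By Lemma 4.4, the lineage of every late front event with direction close enough to $\theta$ or to $e_1$ therefore has a portion which realizes $\mathrm{Fast}$.

**Step 2: fast lineages merge with the spike.** Condition on $\mathcal F_n$, and regard $\mathsf J$, $\mathrm{Fast}$ and $\mathrm{Slow}$ as events of the Poisson process after time $n$. The first two have finite witnesses and the third is decreasing. Let
$$\mathsf G=\mathsf J\setminus\big(\mathrm{Slow}\cup(\mathsf J\circ\mathrm{Fast})\big).$$
By FKG and BK,
$$\mathbb P(\mathsf G\mid\mathcal F_n)\ge\mathbb P(\mathsf J\mid\mathcal F_n)\Big(1-\mathbb P(\mathrm{Slow}\mid\mathcal F_n)-\mathbb P(\mathrm{Fast}\mid\mathcal F_n)\Big)_+ .$$
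Taking expectations and using (4.4),
$$\mathbb P(\mathsf G)\ge c_K\big(1-2\mathbb P(\mathrm{Slow})-\mathbb P(\mathrm{Fast})\big)\ge c_K(1-C/K).$$
We fix $K$ so that this is at least $c_K/2$.

On $\mathsf G\cap\mathsf R_n$, let $\gamma$ be one of the lineages at the end of Step 1. The events used by $\gamma$ after time $n$ witness $\mathrm{Fast}$. The events used after time $n$ by the lineage of $(y,2n)$ witness $\mathsf J$. Since $\mathsf J\circ\mathrm{Fast}$ fails, the two lineages share an event after time $n$. They coincide before this event, so $\gamma(n)=a_n(y,2n)$.

Hence $\theta,e_1\in O_n$ and $\Phi_n(\theta)=\Phi_n(e_1)$. As $\mathbb P(\mathsf R_n)\to1$, we can take $c_*=c_K/4$. ∎

### 5.2 Proofs of the main results

*Proof (Theorem 2.2).* Fix $\theta$ and $s$. Since $O_n\subset O_0$, Proposition 5.1 gives $\mathbb P(\theta\in O_0)\ge c_*$ for every initial condition. By the Markov property, for all $t\ge s$,
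$$\mathbb P(\theta\in O_s\mid\mathcal F_t)\ge\mathbb P(\theta\in O_t\mid\mathcal F_t)\ge c_* .$$
By Lévy's zero-one law, $\theta\in O_s$ almost surely. By Fubini's theorem and monotonicity, almost surely $\sigma(O_s)=1$ for all $s$.

The set $S_s$ is covered by finitely many balls of radius $\rho$, and each of them is covered by an event in some finite interval $(s,t_1]$. Every individual alive at time $t_1$ was thus born in one of the finitely many successful events of this interval. So $\Phi_s$ takes finitely many values.

Cover the compact set $K$ by finitely many neighbourhoods from Definition 4.3, and let $x$ be as in the statement. By $(\ast)$, the lineage of $(x,t)$ uses a front event whose direction is within $o(1)$ of $\hat x$ and whose distance to the origin tends to infinity, uniformly in $x$. For large $t$, this event is not one of the finitely many exceptions, so $a_s(x,t)=\Phi_s(\hat x)$.

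The convergence of fractions follows from (3.3), by taking $\sigma(K)$ close to $1$. ∎

*Proof (Theorem 2.3).* The bounds on $\chi$ are Propositions 3.3 and 3.8.

**Lower bound on $\zeta$.** Let $n$ be large in the sequence of Proposition 5.1. Consider the cap of radius $\sqrt{Q(n)/n}$ around $\vartheta$. The fraction of this cap on which $\Phi_n=\Phi_n(\vartheta)$ has mean at least $c_*$. It is therefore at least $c_*/2$ with probability at least $c_*/2$. On this event,
$$W_n\ge c\sqrt{nQ(n)}\ge cn^{(1+\alpha)/2}.$$
Letting $\alpha\uparrow\chi$ gives $\zeta\ge(1+\chi)/2$.

**Upper bound on $\zeta$.** Let $\chi<b<2/3$ and $h=n^b$, so that $Q(n)=o(h)$. Call $\theta\in O_n$ *regular* if the direction of $\Phi_n(\theta)$ is within $\sqrt{h/n}$ of $\theta$. By Lemma 4.4 and (4.4), $\vartheta$ is regular with probability tending to $1$.

The sectors in which regular directions make up less than half of the measure have total measure at most twice that of the irregular directions. So they contain $\vartheta$ with probability tending to $0$. Every other sector has measure at most $C(h/n)^{(d-1)/2}$. Hence $W_n\le Cn^{(1+b)/2}$ with probability tending to $1$, and we let $b\downarrow\chi$. ∎

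*Proof (Proposition 2.4).* Let $\varepsilon<1/20$. Start the process at time $R$ from an open set $E$ with $B(0,R)\subset E\subset B(0,R+2)$. By (3.2), the estimates (3.3) and (4.1) hold for $u>R$ and $R\le s\le u$, once $R$ exceeds a threshold depending only on $\Pi$. The proof of Lemma 4.2 then gives (i) and (iii) for $s\ge R$, and (ii) for $u>3R$. In particular, the lineage of any front event has a front time in $(R,3R]$.

Shifting time back, we obtain that, with probability tending to $1$ uniformly in the initial condition $E$,
$$|\Phi_0(\theta)-R\theta|\le2R^{3/4+\varepsilon}\quad\text{for all }\theta\in O_0.\tag{5.1}$$
Since $O_0$ is dense and $\varepsilon$ is arbitrary, (i) follows.

For (ii), choose density points $z_i$ of $E_i$ with distinct first coordinates, labelled so that these decrease. Choose distinct directions $\theta_i$, take $R$ large, and let $D_i=B(R\theta_i,R^{4/5})$. We prescribe the successful events of $(0,1]$, using radii close to a positive point of the support of $\mu$, and balls which meet $B(0,R)$.

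For $i=1,\dots,k$ in turn, build a chain of events. Its first event has its parent in $E_i$ near $z_i$, and each later event has its parent in the preceding ball. The chain leaves $z_i$ in the direction $e_1$, avoids $z_{i+1},\dots,z_k$ and the sets $D_j$ with $j\ne i$, and covers the points of $B(0,R)$ within distance $3$ of $D_i$. Then fill the rest of $B(0,R)$ with events avoiding all the $D_i$.

These finitely many events can be chosen so that the prescription is stable under small perturbations. So, with positive probability, $B(0,R)\subset S_1\subset B(0,R+2)$ and every point of $S_1\cap D_i$ descends from $E_i$. The Markov property and (5.1) conclude the proof. ∎

## 6 Technical lemmas

### 6.1 Linear growth and concentration

**Lemma 6.1.** *There is $\rho>0$ such that events covering a given ball of radius $2\rho$ occur at a positive rate. Moreover:*

*(i) The time needed to reach all of $B(y,\rho)$ from $x$, by paths whose intermediate positions lie on the segment $[x,y]$, is dominated by a sum of $1+\lceil|y-x|/\rho\rceil$ i.i.d. exponential variables.*

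*(ii) Almost surely, each bounded time interval contains finitely many successful events.*

*(iii) We have $|\bar T(r)-\bar T(r')|\le C(1+|r-r'|)$, and $\bar T(r)/r$ converges to its infimum, which lies in $(0,\infty)$.*

*Proof.* Choose $\rho$ with $\mu([3\rho,1])>0$. For (i), advance along the segment by steps of length at most $\rho$, each time waiting for an event which covers the ball of radius $2\rho$ around the current point.

Consider the chains of $k$ events with increasing times in $(0,t]$, the first ball meeting a given unit ball and each later ball meeting the previous one. Their expected number is at most $(Ct)^k/k!\le e^{C't-2k}$. This gives (ii), and also $\mathbb P(T_r\le t)\le e^{C't-r}$.

By the strong Markov property and isotropy, $\bar T(|x+y|)\le\bar T(|x|)+\bar T(|y|)$. Together with (i), the last bound and Fekete's lemma, this proves (iii). ∎

The next proof is an exponential version of an argument of Aldous [1].

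**Lemma 6.2.** *For all $r,w\ge0$, we have $\mathbb P(|T_r-\bar T(r)|\ge w)\le Ce^{-cw/\sqrt{r+1}}$.*

*Proof.* Let $\mathcal K_t$ be the set reached from $(0,0)$ at time $t$. For a nonempty bounded set $E$, let $f(E)$ be the mean time needed to reach $re_1$ from $E$. If the ball $B$ of an event meets $E$, let $\Delta(B)=f(E)-f(E\cup B)$. Then $0\le\Delta\le C$, because $B$ is covered from $E$ in bounded mean time.

If $re_1\notin E$, conditioning on the first event meeting $E$ gives $\int\Delta=1$. Here the integral is over the balls meeting $E$, with respect to their intensity. For $|\lambda|\le1$, it follows that
$$\int(e^{-\lambda\Delta}-1)\le-\lambda+C\lambda^2 .$$
So $\exp\big(\lambda f(\mathcal K_t)+(\lambda-C\lambda^2)t\big)$, stopped at $T_r$, is a nonnegative local supermartingale. By Fatou's lemma,
$$\mathbb E\,e^{(\lambda-C\lambda^2)T_r}\le e^{\lambda\bar T(r)}.$$
We take $\lambda=\pm c/\sqrt{r+1}$, and use Markov's inequality and $\bar T(r)\le C(r+1)$. ∎

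### 6.2 Upper tail of the passage times

**Lemma 6.3.** *If $\mathbb P(|T_r-r|<w)\ge\kappa>0$, then $\mathbb P(T_r>r+2kw)\le(1-\kappa)^k$ for all integers $k\ge0$. In particular $\mathbb E(T_r-r)_+\le2w/\kappa$. Moreover, $\|(T_r-r)_+\|_p\le C_pq(r)$ for all $r\ge0$ and $p\ge1$.*

*Proof.* Let $b\ge r$ and $s=b-r+w$. For $t\ge s$, let $\mathcal K'_t$ be the set reached from $(0,s)$ at time $t$. Let $E$ be the event that $\mathcal K'$ first contains $re_1$ at a time in $(b,b+2w)$. Then $\mathbb P(E)\ge\kappa$. Since a path may wait at the origin until time $s$, the event $E$ implies $T_r\le b+2w$.

The process $\mathcal K'$ is built by revealing, in order of time, only the events which meet it. Conditionally on $\mathcal K'$, the other events form a Poisson process whose intensity is a restriction of that of $\Pi$. On $E$, a path from $(0,0)$ to $(re_1,b)$ can use only these other events, since otherwise $re_1\in\mathcal K'_b$. Therefore $\mathbb P(T_r\le b\mid E)\le\mathbb P(T_r\le b)$, and
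$$\mathbb P(b<T_r\le b+2w)\ge\kappa\,\mathbb P(T_r>b).$$
Iterating proves the first assertion. Finally, $\mathbb E|T_r-r|\le2q(r)$, so we may always take $w=4q(r)$ and $\kappa=1/2$. ∎
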